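\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Homeo}{\operatorname{Homeo}}

\title{Boundary actions without dynamical comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every countable nonabelian free group admits a free, minimal, strongly proximal action on the Cantor set that does not have dynamical comparison. We also determine exactly which monoids occur as type semigroups of boundary actions on the Cantor set. They are the nonzero countable simple conical refinement monoids with no state, and all of them arise from free actions of $\F_\infty$. As a consequence, a boundary action need not admit any paradoxical decomposition into clopen pieces. These results rest on an alternative for arbitrary minimal Cantor actions: either there is an invariant probability measure, or the alternating full group acts strongly proximally.
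\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Boundary actions have long been a principal source of paradoxical decompositions in topological dynamics, and through them, of purely infinite crossed products. In this paper, we show that a boundary action need not be paradoxical at all. In fact, apart from minimality and the absence of an invariant measure, being a boundary places no restriction on which clopen sets can be cut up and rearranged into which.

We begin with the two notions involved and some of their history. Let $G$ be a countable discrete group acting on the Cantor set $X$, and let $P(X)$ denote the space of Borel probability measures on $X$. Following Furstenberg \cite{Fur}, the action is a \textit{boundary action} if it is minimal and strongly proximal. Equivalently, for every $\nu \in P(X)$ and every nonempty clopen $U \subseteq X$, we have
\begin{equation}\label{eq:boundary}
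\sup_{g \in G} \nu(g^{-1}U) = 1.
\end{equation}
Such an action has no invariant probability measure.

Given clopen sets $A, B \subseteq X$, write $A \prec B$ if there are a clopen partition $A = A_1 \sqcup \dots \sqcup A_n$ and elements $g_i \in G$ such that the sets $g_iA_i$ are pairwise disjoint subsets of $B$. A minimal action has \textit{dynamical comparison}, in the sense of Kerr \cite{Kerr}, if $A \prec B$ whenever $A$ and $B$ are nonempty clopen sets with $\nu(A) < \nu(B)$ for all invariant $\nu \in P(X)$. For a boundary action, this says that $X \prec U$ for every nonempty clopen $U$. Thus \eqref{eq:boundary} moves almost all of $X$ into $U$ in one piece, while comparison moves all of $X$ into $U$ in finitely many pieces.

Comparison holds for the strong boundary actions of Laca and Spielberg \cite{LS} and for the $n$-filling actions of Jolissaint and Robertson \cite{JR}, and it accounts for the pure infiniteness of their crossed products, as explained by Ma \cite{Ma}. It is also known under amenability assumptions. Gardella, Geffen, Kranz and Naryshkin \cite{GGKN} proved it for amenable minimal actions of a large class of nonamenable groups, including free groups. Recently, Glasner and Liu \cite{GL} proved it for all Cantor actions of infinite amenable groups, and Elek and Tim\'ar \cite{ET} for all free minimal amenable Cantor actions.

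Melleray asked whether every minimal Cantor action has comparison \cite[Question~6.1]{Mel}. Boldrini and Prasad \cite{BP} answered this in the negative, by constructing topologically free minimal actions of $\F_\infty$ without comparison, both with and without invariant measures. Our first main result settles the question for boundary actions. Call a clopen set $U$ \textit{incompressible} if there is no clopen $U' \subsetneq U$ with $U \prec U'$.

\begin{theorem}\label{thm:main}
Let $2 \leq d \leq \infty$. The free group $\F_d$ admits a free boundary action on the Cantor set with a nonempty incompressible clopen set. In particular, this action does not have dynamical comparison.
\end{theorem}

The failure of comparison can be described much more precisely. Recall that the \textit{type semigroup} $T(G,X)$ is the commutative monoid generated by symbols $[A]$, for $A \subseteq X$ clopen, subject to the relations
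\[ [\emptyset] = 0, \qquad [A \sqcup B] = [A] + [B], \qquad [gA] = [A]. \]
See \cite{RS,Mel} for background, and Section~\ref{sec:group} for our terminology on monoids. For minimal Cantor actions, comparison is equivalent to almost unperforation of $T(G,X)$ \cite[Proposition~2.18]{Mel}. Kerr and Nowak \cite[Problem~5.3]{KN} pointed to almost unperforation as a possible route to a dichotomy for crossed products by free groups. Theorem~\ref{thm:main} rules out this route in every rank $d \geq 2$, even for free boundary actions. In infinite rank, we can prescribe the type semigroup completely.

\begin{theorem}\label{thm:realization}
Let $M$ be a commutative monoid, and let $u \in M$ be nonzero. The following are equivalent:
\begin{enumerate}
\item There is a boundary action of a countable group $G$ on the Cantor set $X$ with $(T(G,X),[X]) \cong (M,u)$.
\item There is a free boundary action of $\F_\infty$ on the Cantor set $X$ with $(T(\F_\infty,X),[X]) \cong (M,u)$.
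\item $M$ is a countable simple conical refinement monoid with no state.
\end{enumerate}
\end{theorem}

\begin{cor}\label{cor:incompressible}
There is a free boundary action of $\F_\infty$ on the Cantor set $X$ for which every clopen set is incompressible. In particular, $X$ has no paradoxical decomposition into clopen pieces.
\end{cor}

In such an action no group element maps a clopen set to a proper subset of itself, so strong proximality cannot come from the usual north--south dynamics. We obtain it instead from topological full groups.

\begin{definition}
Let $G$ act on the Cantor set $X$. Given a clopen set $V$ and $g,h \in G$ such that $V$, $gV$ and $hV$ are pairwise disjoint, let $[V;g,h]$ denote the homeomorphism that acts by $x \mapsto gx \mapsto hx \mapsto x$ for $x \in V$, and fixes all other points. The \textit{alternating full group} $\mathsf{A}(G,X)$ is the group generated by these \textit{$3$-cycles} (see \cite{Mat,Nek}).
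\end{definition}

\begin{theorem}\label{thm:alternative}
Let $G$ be a countable discrete group acting minimally on the Cantor set $X$. The following are equivalent:
\begin{enumerate}
\item There is no $G$-invariant probability measure on $X$.
\item The action of $\mathsf{A}(G,X)$ on $X$ is a boundary action.
\end{enumerate}
\end{theorem}

The point of Theorem~\ref{thm:alternative} is that it does not assume comparison. To apply it, we use the framework of Boldrini and Prasad \cite{BP}: one equips $X$ with a measure taking values in a suitable monoid, and chooses a generic subgroup of the group preserving that measure. What we add to this framework is strong proximality, freeness in place of topological freeness, and a way of making do with two generators.

\section{The group of a monoid-valued measure}\label{sec:group}

Throughout, monoids are commutative, and $x \leq y$ means that $x + z = y$ for some $z$. Partitions are finite and clopen. We equip $\Homeo(X)$ with its usual Polish topology. Given a partition $\cP$, call $\sigma \in \Homeo(X)$ \textit{$\cP$-small} if $\sigma P = P$ for all $P \in \cP$. The sets $\{g\sigma : \sigma \text{ is $\cP$-small}\}$ form a neighbourhood basis at $g$. A homeomorphism is \textit{supported} in a set if it fixes every point outside that set.

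\begin{definition}
A monoid $M$ is \textit{conical} if $x + y = 0$ implies $x = y = 0$. It is a \textit{refinement monoid} if, whenever two finite sums $\sum_i x_i$ and $\sum_j y_j$ are equal, there are $z_{ij} \in M$ with $x_i = \sum_j z_{ij}$ and $y_j = \sum_i z_{ij}$. It is \textit{simple} if for all $x$ and all $y \neq 0$ there is some $n$ with $x \leq ny$. A \textit{state} is a nonzero homomorphism $M \to [0,\infty)$. For brevity, we call $M$ \textit{admissible} if it is a nonzero countable simple conical refinement monoid with no state.
\end{definition}

We need two results from the theory of refinement monoids. The first is due to Wehrung \cite{Weh98}. The second is due to Dobbertin \cite{Dob}, its last part being Vaught's back-and-forth argument; see also \cite[Chapter~4]{Weh17}.

\begin{theorem}\label{thm:wehrung}
Every simple conical monoid embeds into a simple conical refinement monoid.
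\end{theorem}

\begin{theorem}\label{thm:dobbertin}
Let $M$ be a countable conical refinement monoid, and let $u \in M$ be nonzero. There are a zero-dimensional compact metrizable space $X$ and a finitely additive map $\mu$ from the clopen subsets of $X$ to $M$ with the following properties:
\begin{enumerate}
\item $\mu(X) = u$, and $\mu(A) = 0$ if and only if $A = \emptyset$.
\item If $\mu(A) = x + y$, then $A = B \sqcup C$ for clopen sets with $\mu(B) = x$ and $\mu(C) = y$.
\item If $\mu(A) = \mu(B)$, then there is a $\mu$-preserving homeomorphism $A \to B$.
\end{enumerate}
\end{theorem}

The following monoid will supply the obstruction to comparison.

\begin{lemma}\label{lem:monoid}
There is an admissible monoid $M$ with nonzero elements $v \leq \omega$ such that $2\omega = \omega$, and $v + z \neq v$ for all $z \neq 0$.
\end{lemma}

\begin{proof}
Consider the monoid $\{0,v,\omega\}$ in which the sum of any two nonzero elements is $\omega$. It is simple and conical, so it embeds into a simple conical refinement monoid by Theorem~\ref{thm:wehrung}. Closing it under sums and under witnesses for refinement and simplicity, we obtain a countable such monoid $M$. A homomorphism $M \to [0,\infty)$ vanishes on $\omega = 2\omega$, hence everywhere by simplicity. Thus $M$ is admissible.

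Assume that $v + z = v$ with $z \neq 0$. Then $v = v + kz$ for all $k$, so simplicity gives $v = \omega + y$ for some $y$. But then $\omega = v + v = (v + \omega) + y = \omega + y = v$, a contradiction.
\end{proof}

For the remainder of this section, fix an admissible monoid $M$ and a nonzero $u \in M$. Let $(X,\mu)$ be given by Theorem~\ref{thm:dobbertin}, and let $\Gamma$ be the closed subgroup of $\Homeo(X)$ consisting of the $\mu$-preserving homeomorphisms.

\begin{lemma}\label{lem:small}
The space $X$ is a Cantor set. Moreover, given nonempty clopen sets $A_1,\dots,A_r$ and $L \geq 1$, there is a nonzero $z \in M$ with $Lz \leq \mu(A_i)$ for all $i$.
\end{lemma}

\begin{proof}
The measure $e$ of an isolated point would not be a sum of two nonzero elements. Refinement would then show that every element below $ne$ is a multiple of $e$, and that $ne = n'e$ only when $n = n'$. By simplicity, $M$ would be the monoid of nonnegative integers, which has a state. Hence $X$ is a Cantor set.

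Any two nonzero $x,y \in M$ have a nonzero common lower bound, as one sees by refining an inequality $x \leq ny$. Now cut each $A_i$ into $L$ nonempty clopen pieces, and let $z$ be a nonzero common lower bound for the measures of all the pieces.
\end{proof}

\begin{definition}
A \textit{tower} of \textit{height} $h$ consists of disjoint nonempty clopen sets $B_0,\dots,B_{h-1}$, called its \textit{levels}, together with $\mu$-preserving homeomorphisms $\varphi_i : B_0 \to B_i$, where $\varphi_0$ is the identity. Its \textit{columns} are the sets $\{\varphi_0(x),\dots,\varphi_{h-1}(x)\}$ for $x$ in the \textit{base} $B_0$. A \textit{castle} on a clopen set $A$ is a finite family of towers whose levels partition $A$.

We say that $g \in \Gamma$ \textit{permutes the levels} of a castle if for each tower there is a permutation $\pi$ with $g\varphi_i = \varphi_{\pi(i)}$ for all $i$. It is \textit{elementary} if it permutes the levels of some castle on $X$. We denote by $\cE$ the closure in $\Gamma$ of the set of elementary elements.
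\end{definition}

By cutting the bases, we can always arrange that the levels of a castle refine a given partition. Elementary elements have finite order, and their conjugates in $\Gamma$ are elementary. Splitting towers along the cycles of $\pi$, we may assume that an elementary element permutes the levels of each tower cyclically. In particular, the size of its orbits is locally constant.

\begin{lemma}\label{lem:castle}
Let $A = A_1 \sqcup \dots \sqcup A_r$ with each $A_i$ nonempty and clopen, and let $L \geq 1$. There is a castle on $A$ in which every column contains at least $L$ points of each $A_i$.
\end{lemma}

\begin{proof}
Take $z$ as in Lemma~\ref{lem:small}, and choose $L$ disjoint clopen sets of measure $z$ inside each $A_i$. Identify all of these sets with one of them, say $Z$, by $\mu$-preserving homeomorphisms. The rest of $A$ has measure at most $nz$ for some $n$. By refinement, it splits into clopen pieces of measure at most $z$, and each piece can be identified with a clopen subset of $Z$. Cutting $Z$ according to these subsets gives the bases of the desired castle.
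\end{proof}

Next, we show that an elementary element can be perturbed so as to disagree everywhere with a given map. This will be our source of freeness.

\begin{lemma}\label{lem:avoid}
Let $c \in \Gamma$ be elementary, let $\cP$ be a partition, let $D \subseteq X$ be clopen, and let $\psi : D \to X$ be a continuous injection. There is a $\cP$-small $\sigma \in \Gamma$, supported in $D$, such that $c\sigma$ is elementary and $\sigma(x) \neq \psi(x)$ for all $x \in D$.
\end{lemma}

\begin{proof}
Choose a castle whose levels refine both $\cP$ and $\{D, X \setminus D\}$, and in which $c$ permutes the levels of each tower cyclically. On each base, use Lemma~\ref{lem:castle} to choose a castle with all heights at least $2$. Call the columns of these smaller castles, and their images under powers of $c$, \textit{fibres}. Taking $c$-orbits of fibres as columns gives a castle $\cK$ on $X$ whose levels are permuted by $c$.

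Let $F \subseteq D$ be a fibre. The restriction of $\psi$ to $F \cap \psi^{-1}(F)$ extends to a permutation of $F$. Composing this with a permutation of $F$ without fixed points, we obtain a permutation of $F$ that disagrees with $\psi$ at every point. Do this for all the fibres in $D$ of one column of $\cK$, and use the identity on its other fibres. By continuity of $\psi$, the same permutation of levels works for all nearby columns. After cutting the bases of $\cK$, compactness therefore gives an element $\sigma$ that permutes the levels of $\cK$, preserves every fibre, is supported in $D$, and disagrees with $\psi$ on $D$. It is $\cP$-small because it preserves fibres, and $c\sigma$ permutes the levels of $\cK$.
\end{proof}

Finally, we construct an element that will serve as our first free generator. Recall that a homeomorphism is \textit{totally minimal} if all of its nonzero powers are minimal.

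\begin{prop}\label{prop:vershik}
Let $\cK_0$ be a castle on $X$ whose heights have greatest common divisor $1$. There is a totally minimal $a \in \Gamma$ such that every $a$-invariant $\nu \in P(X)$ gives equal mass to any two levels in the same tower of $\cK_0$.
\end{prop}

\begin{proof}
We inductively build castles $\cK_n$ on $X$ whose heights have greatest common divisor $1$. Let the towers of $\cK_n$ have bases $A_1,\dots,A_r$ and heights $h_1,\dots,h_r$. Apply Lemma~\ref{lem:castle} to these bases with $L = 2r+5$, and cut so that each level lies in one $A_i$. Attach to each such level the part of the $i$-th tower of $\cK_n$ lying over it, which we call a \textit{copy} of that tower. We get a castle on $X$ in which every tower contains at least $2r+5$ copies of each tower of $\cK_n$.

Split one of the new towers into $r+2$ towers, as follows. One consists of exactly two copies of each tower of $\cK_n$; call its height $H$. For each $i$, there is one with the same composition and one more copy of the $i$-th tower. The last takes all remaining copies. The heights $H, H+h_1,\dots,H+h_r$ have greatest common divisor $1$. Cut all bases so that the levels have diameter less than $1/(n+1)$, and call the result $\cK_{n+1}$.

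Taking towers as vertices and copies as edges, we obtain a Bratteli diagram with path space $X$, in which each vertex of $\cK_{n+1}$ is joined to each vertex of $\cK_n$ by at least two edges. Order the edges into each vertex of $\cK_{n+1}$ so that the least and the greatest both come from the first tower of $\cK_n$. There is then a unique minimal path and a unique maximal path, so the Vershik map $a$ is a minimal homeomorphism \cite{HPS}. With the induced order on the levels of $\cK_n$, it maps each level other than a top level onto the next level of the same tower, and it maps the union of the top levels onto the union of the bottom levels. This gives the claim about invariant measures. As $n \to \infty$, each of these two unions shrinks to a point.

For large $n$, a given clopen set $A$ is a union of levels of $\cK_n$, containing either all or none of the top levels. Levels in the same tower have the same measure, so $\mu(aA) = \mu(A)$. Thus $a \in \Gamma$. If $a$ were not totally minimal, it would cyclically permute the members of a partition with $q \geq 2$ members. For large $n$, all the bottom levels of $\cK_n$ would lie in one member, and $q$ would divide every height of $\cK_n$, which is impossible.
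\end{proof}

\section{Proof of strong proximality}\label{sec:proximal}

This section is devoted to Theorem~\ref{thm:alternative}, and is independent of the previous one. Fix a minimal action of a countable group $G$ on the Cantor set $X$.

\begin{definition}
A \textit{kernel} is a family $w = (w_s)_{s \in G}$ of locally constant functions $X \to [0,1]$, all but finitely many of them zero, with $\sum_s w_s = 1$. Its \textit{load} is the function
\[ \ell_w(y) = \sum_{s \in G} w_s(s^{-1}y). \]
We say that $w$ \textit{lands in} a set $U$ if $sx \in U$ whenever $w_s(x) > 0$.
\end{definition}

One should think of $w_s(x)$ as the probability of sending $x$ to $sx$. Kernels are special cases of the generalized probability measures of Amrutam and Ursu, who observed that on a minimal space, these can push any measure into any nonempty open set \cite[Lemma~3.6]{AU}. Our plan is to do this with a kernel of small load, and then to round the kernel at random to a map that is injective on most of $X$.

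\begin{lemma}\label{lem:kernel}
Assume that there is no $G$-invariant probability measure on $X$. Given a nonempty clopen set $U$ and $\varepsilon > 0$, there is a kernel $w$ that lands in $U$ and satisfies $\ell_w < \varepsilon$ everywhere.
\end{lemma}

\begin{proof}
We first find a kernel with $\ell_w < \varepsilon$, ignoring $U$. Assume there is none. The loads form a convex subset of $C(X,\R)$, disjoint from the open convex set $\{f : \max f < \varepsilon\}$. The latter set is closed under subtracting positive functions, so the Hahn--Banach theorem gives $\nu \in P(X)$ with $\int \ell_w \, d\nu \geq \varepsilon$ for every kernel $w$. For clopen $A$, define
\[ m(A) = \inf \Big\{ \sum_i \nu(s_iA_i) \ : \ A = \bigsqcup_i A_i \text{ a partition},\ s_i \in G \Big\}. \]
This is finitely additive and $G$-invariant, and $m(X) \leq 1$. If $X = \bigsqcup_i A_i$, then $\sum_i 1_{s_iA_i}$ is the load of a kernel, so $m(X) \geq \varepsilon$. Hence $m/m(X)$ extends to an invariant probability measure, a contradiction.

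By minimality, there are a partition $X = C_1 \sqcup \dots \sqcup C_n$ and $t_i \in G$ with $t_iC_i \subseteq U$. Choose a kernel $w'$ with $\ell_{w'} < \varepsilon/n$, and let
\[ w_g(x) = \sum_{(i,s) \,:\, t_is = g} 1_{C_i}(sx) \, w'_s(x). \]
This kernel lands in $U$, and $\ell_w(y) = \sum_i 1_{C_i}(t_i^{-1}y) \, \ell_{w'}(t_i^{-1}y) < \varepsilon$.
\end{proof}

\begin{lemma}\label{lem:rounding}
Let $w$ be a kernel that lands in a clopen set $U$ and satisfies $\ell_w < \varepsilon$. For every $\nu \in P(X)$, there is a clopen set $Y$ with $Y \prec U$ and $\nu(Y) \geq 1 - \varepsilon$.
\end{lemma}

\begin{proof}
Let $\cP$ be a partition on whose members all the $w_s$ are constant. Independently for each $P \in \cP$, choose a random $s_P \in G$, which equals $s$ with probability $w_s|_P$. Define $f : X \to U$ by $f(x) = s_Px$ for $x \in P$, and let
\[ Y = \bigsqcup_{P \in \cP} \Big( P \setminus s_P^{-1} \bigcup_{P' \neq P} s_{P'}P' \Big). \]
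This set is clopen and $f$ is injective on it, so $Y \prec U$.

Fix $x \in P$, condition on $s_P$, and write $y = s_Px$. If $x \notin Y$, then for some $t \in G$, the point $t^{-1}y$ lies in a member $P' \neq P$ with $s_{P'} = t$. By independence, this has probability at most $\sum_t w_t(t^{-1}y) < \varepsilon$. Integrating over $x$, the expected value of $\nu(Y)$ is at least $1 - \varepsilon$, so some choice of the $s_P$ works.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alternative}]
$(2) \implies (1)$ A $G$-invariant measure is preserved by every $3$-cycle, and a boundary action on $X$ has no invariant probability measure.

$(1) \implies (2)$ Fix $\nu \in P(X)$, a nonempty clopen set $U$, and $\varepsilon > 0$. The orbit of a point $x \in U$ meets $U$ in an infinite set, so there is some $k \in G$ with $kx \in U \setminus \{x\}$ and $\nu(\{kx\}) < \varepsilon$. Choose a clopen neighbourhood $U_0$ of $x$ such that $U_0$ and $kU_0$ are disjoint subsets of $U$, and $\nu(kU_0) < \varepsilon$.

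By Lemmas~\ref{lem:kernel} and~\ref{lem:rounding}, there are a clopen set $Y = \bigsqcup_i Y_i$ with $\nu(Y) \geq 1 - \varepsilon$ and elements $s_i \in G$ such that the sets $s_iY_i$ are disjoint clopen subsets of $U_0$. The $3$-cycles $[Y_i \setminus U; s_i, ks_i]$ have pairwise disjoint supports. Their product $\gamma \in \mathsf{A}(G,X)$ maps $Y \setminus U$ into $U_0$, and it maps $U \setminus kU_0$ into $U$. Consequently,
\[ \nu(\gamma^{-1}U) \geq \nu(Y \setminus kU_0) \geq 1 - 2\varepsilon, \]
which verifies \eqref{eq:boundary}.
\end{proof}

\begin{remark}\label{rem:closure}
For clopen $U$, the set $g^{-1}U$ is a locally constant function of $g \in \Homeo(X)$. By \eqref{eq:boundary}, a group of homeomorphisms therefore gives a boundary action as soon as its closure contains a subgroup that does.
\end{remark}

\section{Generic freeness and realization of type semigroups}\label{sec:free}

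We return to the setting of Section~\ref{sec:group}, and fix a totally minimal $a \in \Gamma$. One exists by Proposition~\ref{prop:vershik}, applied for instance to the castle with the single level $X$. Let $I$ be a nonempty countable set, and let $\F$ be the free group on a generator $s_*$ together with generators $s_i$ for $i \in I$. Each tuple $c = (c_i)$ in the Polish space $\cE^I$ defines an action $\rho_c : \F \to \Gamma$ by
\[ \rho_c(s_*) = a, \qquad \rho_c(s_i) = c_i. \]

\begin{prop}\label{prop:free}
The set of $c \in \cE^I$ for which $\rho_c$ is a free action is a dense $G_\delta$.
\end{prop}

\begin{proof}
For nontrivial $g \in \F$, let $\cO_g$ be the set of $c$ for which $\rho_c(g)$ has no fixed point. It is open by compactness of $X$. We show that it is dense, by induction on the length $n$ of $g$.

The set $\cO_g$ is unchanged if $g$ is conjugated or inverted, and it is all of $\cE^I$ if $g$ is a power of $s_*$. Hence we may assume that $g = t_n \cdots t_1$ is cyclically reduced, with $t_1 = s_i$ for some $i \in I$. Write $g_j = t_j \cdots t_1$. Let $\cO \subseteq \cE^I$ be nonempty and open. By induction, it contains some $c$ for which none of $\rho_c(g_1),\dots,\rho_c(g_{n-1})$ has a fixed point. There is then a partition of $X$ each member $D$ of which satisfies
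\begin{equation}\label{eq:disjoint}
D \cap \rho_c(g_j)D = \emptyset \qquad (1 \leq j < n).
\end{equation}
Shrinking $\cO$, we may assume that this holds for all $c \in \cO$, with the same partition. Having no fixed point in a given member $D$ is an open condition on $\rho_c(g)$. Since there are finitely many members, it suffices to show that each of these conditions is dense in $\cO$.

Fix $D$, and let $c \in \cO$ with $c_i$ elementary. Lemma~\ref{lem:avoid} gives $\sigma \in \Gamma$, supported in $D$ and arbitrarily close to the identity, such that $c_i\sigma$ is elementary and $\sigma x \neq \rho_c(g)^{-1}x$ for all $x \in D$. Let $c'$ be obtained from $c$ by replacing $c_i$ with $c_i\sigma$. This changes the action of $s_i$ only on $D$, and that of $s_i^{-1}$ only on $c_iD$. We claim that
\[ \rho_{c'}(g_j)x = \rho_c(g_j)\sigma x \qquad (x \in D,\ 1 \leq j \leq n). \]
This is clear for $j = 1$. For $j \geq 2$, by induction the letter $t_j$ is applied to a point of $\rho_c(g_{j-1})D$. If $t_j = s_i$, then this set misses $D$ by \eqref{eq:disjoint}. If $t_j = s_i^{-1}$, then $j < n$ because $g$ is cyclically reduced, and the set equals $c_i\rho_c(g_j)D$, which misses $c_iD$. The actions of the other letters are unchanged, so the claim follows. Taking $j = n$, we see that $\rho_{c'}(g)$ has no fixed point in $D$.
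\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:realization}]
$(2) \implies (1)$ There is nothing to prove.

$(1) \implies (3)$ It is standard that the type semigroup of a minimal Cantor action is a countable simple conical refinement monoid; see \cite{Mel}. A state on it would normalize to an invariant probability measure.

$(3) \implies (2)$ Let $(X,\mu)$ be associated to $(M,u)$, and take $I = \N$. A basic open subset of $\cE^\N$ restricts only finitely many coordinates, so the sequences that are dense in $\cE$ form a dense $G_\delta$. By Proposition~\ref{prop:free}, we can choose such a sequence $c$ with $\rho_c$ free.

The map $[A] \mapsto \mu(A)$ defines a homomorphism $T(\F_\infty,X) \to M$ sending $[X]$ to $u$. It is surjective, since by simplicity and refinement every element of $M$ is a sum of elements below $u$, and each of these is the measure of a clopen set.

Suppose that $\mu(A) = \mu(B)$, and let $\varphi : A \to B$ be a $\mu$-preserving homeomorphism. Applying Lemma~\ref{lem:avoid} to the identity element, with $D = B$ and $\psi = \varphi^{-1}$, and replacing $\varphi$ by $\sigma\varphi$, we may assume that $\varphi$ has no fixed point. Partition $A$ into sets $A'$ that are disjoint from $\varphi(A')$. The involution exchanging $A'$ and $\varphi(A')$ via $\varphi$ is elementary, so $c_iA' = \varphi(A')$ for some $i$. Thus $A \prec B$ and $[A] = [B]$. By refinement and Theorem~\ref{thm:dobbertin}(2), any equality $\sum_k \mu(A_k) = \sum_l \mu(B_l)$ breaks up into equalities between the measures of single clopen sets. Our homomorphism is therefore injective.

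Given a nonempty clopen $U$, the inequality $u \leq n\mu(U)$ yields a partition of $X$ into sets $A$ with $\mu(A) \leq \mu(U)$. By the above, $A \prec U$ for each of them, so the action is minimal. It has no invariant probability measure, since $M$ has no state. Finally, every $3$-cycle of the action is elementary, so the closure of $\rho_c(\F_\infty)$ contains $\mathsf{A}(\F_\infty,X)$. Theorem~\ref{thm:alternative} and Remark~\ref{rem:closure} show that $\rho_c$ is a boundary action.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:incompressible}]
Apply Theorem~\ref{thm:realization} to the monoid of Lemma~\ref{lem:monoid}, with $u = v$. If $U \prec U' \subsetneq U$, then $[U] + z = [U]$ for some $z \neq 0$. Adding $[X \setminus U]$ gives $v + z = v$, which is false.
\end{proof}

\section{Free groups of finite rank}\label{sec:finite}

With finitely many generators, we can no longer assign a separate generator to each $3$-cycle that we wish to approximate. Instead, we hide the $3$-cycles in small perturbations of a single generator. We keep the notation of Section~\ref{sec:free}. For a clopen set $B$ with $B$, $aB$ and $a^2B$ pairwise disjoint, write $\gamma_B = [B;a,a^2]$. These are the generators used by Matui in \cite{Mat}.

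The first lemma combines two classical devices. One is the recovery of commuting elements of coprime orders from their product, used for full groups in \cite{LM}. The other is the use of translates that overlap in a single place, as in the embedding theorem of Neumann and Neumann \cite{NN}.

\begin{lemma}\label{lem:hide}
Let $\cO \subseteq \cE$ be nonempty and open. There are a nonempty clopen set $N$ and an integer $Q \geq 1$ with the following property. If $\alpha_1,\alpha_2,\alpha_3 \in \Gamma$ are elementary, are supported in $N$, have orders coprime to $Q$, and generate a perfect group $H$, then $H \subseteq \langle a,c' \rangle$ for some $c' \in \cO$.
\end{lemma}

\begin{proof}
Fix an elementary $c \in \cO$ and a point $x_0 \in X$. The orbits of $c$ are finite and those of $a$ are infinite. Hence we can choose integers $m_1,m_2,m_3$ such that the six differences $m_i - m_j$ with $i \neq j$ are distinct, and the points $y_i = a^{-m_i}x_0$ lie in distinct $c$-orbits. Let $E$ be the union of these three orbits. We first arrange that
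\begin{equation}\label{eq:overlap}
a^{m_i}E \cap a^{m_j}E = \{x_0\} \qquad (i \neq j).
\end{equation}
By the choice of the $m_i$, this holds with $\{y_1,y_2,y_3\}$ in place of $E$. By Lemma~\ref{lem:castle}, any point has infinitely many images under the elements of $\Gamma$ supported in a given clopen neighbourhood of it. We may thus move the remaining points of $E$ one at a time, inside small disjoint neighbourhoods that miss the $y_i$, so that each avoids the finitely many points $a^{m_i - m_j}z$, where $z$ is one of the $y_k$ or a point already placed. This gives $\theta \in \Gamma$, arbitrarily close to the identity and fixing each $y_i$, such that \eqref{eq:overlap} holds for $\theta E$. Now replace $c$ with $\theta c \theta^{-1} \in \cO$.

Let $Q$ be the order of $c$, and let $q_i$ be the size of the $c$-orbit of $y_i$. Choose a partition $\cP$ such that $c\sigma \in \cO$ whenever $\sigma$ is $\cP$-small and $c\sigma \in \cE$. Let $N$ be a clopen neighbourhood of $x_0$, and put $N_i = a^{-m_i}N$. If $N$ is small enough, then:
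\begin{enumerate}
\item $c^{q_i}$ is the identity on $N_i$.
\item The sets $c^lN_i$, for $1 \leq i \leq 3$ and $0 \leq l < q_i$, are pairwise disjoint, and each lies in a member of $\cP$.
\item Their union $W$ satisfies $a^{m_i}W \cap a^{m_j}W = N$ for $i \neq j$.
\end{enumerate}
The last property comes from \eqref{eq:overlap}.

Given $\alpha_1,\alpha_2,\alpha_3$ as in the statement, define
\[ \sigma = \prod_{i=1}^{3} \prod_{l=0}^{q_i-1} c^l a^{-m_i} \alpha_i a^{m_i} c^{-l}. \]
The factors have disjoint supports. Thus $\sigma$ is $\cP$-small, commutes with $c$, and has order coprime to $Q$. The element $c' = c\sigma$ is elementary. Indeed, it agrees with $c$ off the $c$-invariant set $W$, and on $\bigcup_l c^lN_i$, both $c$ and $\sigma$ permute the levels of the castle obtained by stacking the images under $c^la^{-m_i}$ of a castle for $\alpha_i$ on $N$. Hence $c' \in \cO$, and $\sigma$ is a power of $c'$.

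We have $a^{m_i}\sigma a^{-m_i} = \alpha_i\beta_i$, where $\beta_i$ is supported in $a^{m_i}W \setminus N$. These three sets are disjoint from each other and from $N$, so the $\beta_i$ commute with each other and with $H$. It follows that the commutator subgroup of $\langle \alpha_1\beta_1, \alpha_2\beta_2, \alpha_3\beta_3 \rangle \subseteq \langle a,c' \rangle$ is $[H,H] = H$.
\end{proof}

It remains to find a group $H$ of this kind from which $\gamma_B$ can be recovered, no matter how small $N$ is. We use twice the standard fact that a family of cyclic permutations of length three of a set generates the finitary alternating group of that set, provided that their supports cover the set and form a connected hypergraph.

\begin{lemma}\label{lem:recover}
Let $N$ be a nonempty clopen set, let $Q \geq 1$, and let $B$ be a clopen set with $B$, $aB$ and $a^2B$ pairwise disjoint. There are elementary $\alpha_1,\alpha_2,\alpha_3 \in \Gamma$, supported in $N$ and of orders coprime to $Q$, that generate a perfect group $H$ with $\gamma_B \in \langle a,H \rangle$.
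\end{lemma}

\begin{proof}
Pick $x \in N$ and $p \geq 1$ with $a^px \in N$. Since $a^p$ is minimal, there is some $q > p$ with $q \equiv 1 \pmod p$ and $a^qx \in N$. By minimality, there is some $R$ such that every $a$-orbit segment of length $R$ meets the nonempty set $N \cap a^{-p}N \cap a^{-q}N$. As $p$ and $q$ are coprime, the cycles $(k,\, k+p,\, k+q)$, for $k \in \Z$, generate the finitary alternating group of $\Z$. Choose $K$ such that $(0,1,2)$ lies in the group generated by those that are supported in $[-K,K]$.

Let $m \geq 5$ be a prime not dividing $Q$, and put $h = mR$. Taking $m$ large enough, we have
\[ h > 2K, \qquad h \geq R + q, \qquad 8^{2h+1} \leq (m-1)!. \]
Choose a clopen set $V$ all of whose first return times under $a$ lie in $[h,2h]$. Such a set is obtained by cutting the towers of a sufficiently tall Kakutani--Rokhlin partition into blocks with lengths in this range. Partition $V$ into nonempty sets $V_1,\dots,V_J$ according to which of the sets $N$, $B$ and $V$ contain $a^iy$, for $y \in V$ and $0 \leq i \leq 2h$. Then $J \leq 8^{2h+1}$, and the first return time to $V$ takes a constant value $h_j$ on $V_j$. The sets $a^iV_j$, for $0 \leq i < h_j$, partition $X$, and both $N$ and $B$ are unions of such sets.

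For each $j$, at least $m$ of the sets $a^iV_j$ with $0 \leq i < h$ lie in $N$, and among their indices there is a triple of the form $i_j$, $i_j + p$, $i_j + q$. Select exactly $m$ of these sets, including such a triple. Permuting them by powers of $a$ gives a copy of the alternating group $\Alt(m)$ in $\Gamma$. The $J$ copies have disjoint supports, and they generate a perfect group $H \cong \Alt(m)^J$ of elementary elements supported in $N$.

We claim that $H$ is generated by three elements of order $m$. The argument goes back to Hall \cite{Hall}. The $m$-cycle $\zeta = (1,2,\dots,m)$ and its conjugate $\zeta' = (1,2)\zeta(1,2)$ generate $\Alt(m)$, since $\zeta^{-1}\zeta'$ is a cycle on three cyclically consecutive points. Let $\alpha_1 = (\zeta,\dots,\zeta)$ and $\alpha_2 = (\zeta',\dots,\zeta')$. As $J \leq (m-1)!$, we may let $\alpha_3$ have $J$ distinct $m$-cycles as its coordinates. The image of $H_0 = \langle \alpha_1,\alpha_2,\alpha_3 \rangle$ in any two coordinates properly contains the diagonal, so it is $\Alt(m)^2$ by simplicity of $\Alt(m)$. Thus, for $k \neq j$, the elements of $H_0$ with trivial $k$-th coordinate project onto the $j$-th factor. Taking iterated commutators over all $k \neq j$ shows that $H_0$ contains the $j$-th factor. Hence $H_0 = H$.

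Finally, $H$ contains $[a^{i_j}V_j; a^p, a^q]$, so $\langle a,H \rangle$ contains $[a^kV_j; a^p, a^q]$ for every $k \in \Z$. The sets $a^kV_j$ with $|k| \leq K$ are pairwise disjoint, so the choice of $K$ gives $\gamma_{V_j} \in \langle a,H \rangle$. The element $\gamma_B$ is the product of the conjugates $a^i\gamma_{V_j}a^{-i}$ over those $j$ and $0 \leq i < h_j$ for which $a^iV_j \subseteq B$.
\end{proof}

\begin{prop}\label{prop:dense}
For all $c$ in a dense $G_\delta$ subset of $\cE$, the closure of $\langle a,c \rangle$ contains every $\gamma_B$.
\end{prop}

\begin{proof}
Given $B$ and an open neighbourhood of $\gamma_B$, the set of $c \in \cE$ for which $\langle a,c \rangle$ meets this neighbourhood is open. It is dense by Lemmas~\ref{lem:hide} and~\ref{lem:recover}. There are countably many sets $B$, and each $\gamma_B$ has a countable neighbourhood basis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
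Let $M$, $v$ and $\omega$ be as in Lemma~\ref{lem:monoid}, and let $(X,\mu)$ be associated to $u = \omega$. Since $\omega = 4\omega$, there is a castle on $X$ with one tower of height $3$ and one of height $1$, all four levels having measure $\omega$. Let $A$ be a level of the first tower. Proposition~\ref{prop:vershik} gives a totally minimal $a \in \Gamma$ such that
\begin{equation}\label{eq:third}
\nu(A) \leq 1/3 \quad \text{for every $a$-invariant } \nu \in P(X).
\end{equation}
As $\mu(A) = \mu(X \setminus A)$, some elementary involution exchanges $A$ and $X \setminus A$. Hence the open subset $\{b \in \cE : bA = X \setminus A\}$ of $\cE$ is nonempty.

Let $I$ have $d-1$ elements (countably many if $d = \infty$), with $1 \in I$. By Propositions~\ref{prop:free} and~\ref{prop:dense} and the Baire category theorem, there is some $c \in \cE^I$ such that $\rho_c$ is a free action of $\F_d$, we have $c_1A = X \setminus A$, and the closure $\Lambda$ of $\rho_c(\F_d)$ contains every $\gamma_B$.

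Put $a' = c_1ac_1^{-1}$ and $G = \langle a,a' \rangle$. This group acts freely and minimally on $X$. If $\nu \in P(X)$ were $G$-invariant, then both $\nu$ and $\nu(c_1 \,\cdot\,)$ would be $a$-invariant, and \eqref{eq:third} would give
\[ 1 = \nu(A) + \nu(c_1A) \leq 2/3. \]
So there is no such measure, and the action of $\mathsf{A}(G,X)$ is a boundary action by Theorem~\ref{thm:alternative}.

We claim that $\mathsf{A}(G,X) \subseteq \Lambda$. The group $\Lambda$ contains all $3$-cycles of the form $[B;a,a^2]$, and conjugating by $c_1$, all those of the form $[B;a',a'^2]$. Consider any $3$-cycle $[V;g,h]$ with $g,h \in G$ and $V$ nonempty. The cycles $(k,\, ak,\, a^2k)$ and $(k,\, a'k,\, a'^2k)$, for $k \in G$, generate the finitary alternating group of the set $G$. Hence there is a finite set $F \subseteq G$ such that $(e,g,h)$ lies in the group generated by those that are supported in $F$. By freeness, we can partition $V$ into sets $V'$ whose translates $kV'$, for $k \in F$, are pairwise disjoint. The permutations $\pi$ of $F$ then act on $\bigsqcup_{k \in F} kV'$ by $kx \mapsto \pi(k)x$. Extended by the identity elsewhere, the generating cycles act as elements of $\Lambda$. It follows that each $[V';g,h]$ lies in $\Lambda$, and so does their product $[V;g,h]$. This proves the claim, and $\rho_c$ is a boundary action by Remark~\ref{rem:closure}.

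Since $v \leq \omega$, there is a nonempty clopen set $U$ with $\mu(U) = v$. If $U \prec U' \subsetneq U$, then as the action preserves $\mu$, we get $v + z = v$ for some $z \neq 0$, contrary to Lemma~\ref{lem:monoid}. Thus $U$ is incompressible. There are no invariant probability measures, so comparison would give $U \prec U'$ for every nonempty clopen $U' \subsetneq U$. Hence the action does not have comparison.
\end{proof}

\end{document}
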